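# Non-collapsing of thin soap films on non-planar wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** King, Maggi and Stuvard conjectured that small-volume minimizers of the soap film capillarity problem do not collapse when all solutions of the underlying Plateau problem are smooth. Bevilacqua, Stuvard and Velichkov proved this for thin tubes around planar boundaries. We prove it for arbitrary smooth wires and spanning classes, in every ambient dimension at least three, provided that each Plateau minimizer is smooth up to the wire, two-sided, and either connected or strictly stable. We also find the second-order term of the energy, a selection principle, and a criterion for uniqueness and foliation. Examples show that smoothness alone is not enough. In particular, the unrestricted conjecture is false.

## 1. Introduction

### 1.1 The problem

Let $n\ge2$, and let $W\subset\mathbb R^{n+1}$ be compact with connected complement $\Omega$. We write $I_\delta(Z)$ for the closed $\delta$-neighbourhood of a set $Z$.

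A *spanning class* $\mathcal C$ is a nonempty family of smooth embedded loops in $\Omega$ that is closed under homotopy. A relatively closed subset of $\Omega$ *spans* if it meets every loop in $\mathcal C$. Since $n\ge2$, it then meets every continuous loop homotopic to a member of $\mathcal C$. The Plateau problem of [HP, DGM] is
$$\ell=\inf\{\mathcal H^n(S):S\text{ spans}\},$$
and we assume $\ell<\infty$. A *Plateau minimizer* is a spanning set $S$ with $\mathcal H^n(S)=\ell$ which equals the support of $\mathcal H^n\llcorner S$ in $\Omega$.

A *film* is a pair $(K,E)$ of subsets of $\Omega$ such that $K$ is relatively closed, $\mathcal H^n(K)<\infty$, $E$ is open, $\Omega\cap\partial E\subset K$, and $K\cup E$ spans. Set
$$\mu_{K,E}=\mathcal H^n\llcorner(\Omega\cap\partial^*E)+2\,\mathcal H^n\llcorner(K\setminus\partial^*E),\qquad \mathcal F(K,E)=\mu_{K,E}(\Omega).$$
We identify films that agree up to null sets ($\mathcal H^n$-null for $K$, Lebesgue null for $E$).

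A film is *classical* if $E$ is a smooth open set in $\Omega$ and $K=\Omega\cap\partial E$ spans. It is *collapsed* if $\mathcal H^n(K\setminus\partial^*E)>0$. Let $\psi(\varepsilon)$ be the infimum of $\mathcal F$ over films with $|E|=\varepsilon$, and let $\psi_{\rm cl}(\varepsilon)$ be the infimum over classical ones.

The model goes back to [MSS, KMS1]. Problem $\psi_{\rm cl}$ is the one in the main theorem of [BSV]. The generalized minimizers of [KMS1] are films of energy at most $\psi_{\rm cl}(\varepsilon)$, so they minimize $\psi(\varepsilon)$ whenever $\psi(\varepsilon)=\psi_{\rm cl}(\varepsilon)$.

### 1.2 Previous results

Possibly collapsed minimizers exist and converge, as $\varepsilon\to0$, to doubled Plateau minimizers [KMS1, MNR1]. Exterior collapsing forces nonpositive mean curvature [KMS2]. The recent paper [MNR2] treats Hausdorff convergence, upper mean curvature bounds, and the wetting of Plateau singularities.

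For the smooth case, King, Maggi and Stuvard made the following conjecture [KMS1, Example 1.1]. If all Plateau minimizers are smooth, then small-volume minimizers are not collapsed, their mean curvature tends to zero, and $\psi(\varepsilon)=2\ell+C\varepsilon^2+o(\varepsilon^2)$ with $C>0$.

The best result on this conjecture that I know of is due to Bevilacqua, Stuvard and Velichkov [BSV]. They take $W=I_\delta(\Gamma)$, where $\Gamma$ is a smooth $(n-1)$-sphere **contained in a hyperplane** and $\delta$ is small, and they take for $\mathcal C$ all non-contractible loops. For small $\varepsilon$ they prove that $\psi_{\rm cl}(\varepsilon)$ has a unique minimizer. It is bounded by two symmetric graphs of constant mean curvature $\lambda_\varepsilon\in(0,\Pi\varepsilon)$, and these graphs form a foliation as $\varepsilon$ varies.

### 1.3 New results

Suppose that $W$ is the closure of a smooth open set, with outer normal $\nu_W$. A Plateau minimizer $S$ is *smooth* if $\overline S$ is a compact smooth embedded hypersurface with boundary $\overline S\cap\partial W$, transverse to $\partial W$. It is then minimal and orthogonal to $\partial W$.

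Suppose also that $S$ is two-sided, with unit normal $\nu$, second fundamental form $A$ and outer conormal $\eta$. Its second variation is
$$Q(u)=\int_S\big(|\nabla u|^2-|A|^2u^2\big)+\int_{\partial S}b\,u^2\ \ge0,\qquad b=\langle D_\nu\nu_W,\nu\rangle .$$
Put $J=-\Delta-|A|^2$, and define the *torsional rigidity*
$$T(S)=\sup_{u\in H^1(S)}\Big\{2\int_Su-Q(u)\Big\}\in(0,\infty].$$
It is additive over components. It is finite exactly when $S$ is *strictly stable*, meaning that $Q$ is positive definite. We use the convention $1/\infty=0$.

Each component of $\overline S$ is a leaf of a local foliation by constant mean curvature hypersurfaces orthogonal to $\partial W$ (Lemma 2). A *layer around $S$* is a film obtained by choosing two leaves near each component, possibly equal, and filling the region between them.

**Theorem A.** *Let $W$ be the closure of a bounded smooth open set with connected complement, and let $\mathcal C$ be any spanning class with $\ell<\infty$. Assume that every Plateau minimizer is smooth and two-sided. Let $T_*$ be the supremum of $T(S)$ over all Plateau minimizers. Then the following hold for small $\varepsilon>0$.*

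*(a) We have $\psi(\varepsilon)=\psi_{\rm cl}(\varepsilon)$. The infimum $\psi(\varepsilon)$ is attained, and every minimizer is a layer around a Plateau minimizer.*

*(b) As $\varepsilon\to0$,*
$$\psi(\varepsilon)=2\ell+\frac{\varepsilon^2}{4T_*}+o(\varepsilon^2).$$
*Every sequence of minimizers with volumes tending to zero has a subsequence whose leaves converge smoothly to a Plateau minimizer $S$ with $T(S)=T_*$.*

*(c) Suppose that each Plateau minimizer is connected or strictly stable. Then every minimizer of $\psi(\varepsilon)$ is classical. Its boundary consists of disjoint hypersurfaces that are smooth up to $\partial W$, orthogonal to $\partial W$, and of constant mean curvature $\lambda=\varepsilon/(2T_*)+o(\varepsilon)$.*

*(d) Suppose that $T_*$ is finite and attained by exactly one $S$. Then the minimizer $E^\varepsilon$ is unique. The sets $E^\varepsilon$ increase strictly, and their boundaries, together with $\overline S$, smoothly foliate a neighbourhood of $\overline S$ in $\overline\Omega$. The function $\psi$ is smooth up to $\varepsilon=0$, and $\psi'(\varepsilon)=\lambda_\varepsilon=\varepsilon/(2T_*)+O(\varepsilon^3)$ is strictly increasing.*

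For connected Plateau minimizers, (c) needs neither uniqueness nor nondegeneracy. The next theorem verifies the hypotheses of (d) for thin round wires.

**Theorem B.** *Let $M\subset\mathbb R^{n+1}$ be a smooth compact connected two-sided embedded minimal hypersurface with boundary $\Gamma$, strictly stable for Dirichlet boundary conditions. Let $\mathcal C$ be a spanning class for $\Gamma$ containing all embedded loops of linking number $\pm1$ with $\partial M$. Assume that $M\setminus\Gamma$ is the unique Plateau minimizer for $(\Gamma,\mathcal C)$.*

*Then, for small $\delta$, the wire $I_\delta(\Gamma)$, with the loops of $\mathcal C$ that avoid it, has a unique Plateau minimizer. This minimizer is smooth, connected, two-sided and strictly stable. Hence all of (a)–(d) hold.*

**Corollary C.** *Let $\Gamma$ be a smooth closed connected $(n-1)$-dimensional submanifold, let $W=I_\delta(\Gamma)$ with $\delta$ small, and let $\mathcal C$ consist of all non-contractible embedded loops.*

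*(i) If $\Gamma$ lies in a hyperplane, or is the graph of an arbitrary smooth function over the boundary of a smooth bounded strictly convex domain in $\mathbb R^n$, then all the conclusions (a)–(d) hold.*

*(ii) If $n\le6$ and $\Gamma$ lies on the boundary of a smooth strictly convex body, then the conclusions (a)–(c) hold.*

The planar case recovers the existence, uniqueness and foliation theorem of [BSV], with symmetry following from uniqueness. Part (ii) covers, for example, every smooth Jordan curve on a sphere in $\mathbb R^3$.

**Proposition D.** *In $\mathbb R^3$ there are smooth wires and spanning classes of each of the following kinds.*

*(i) All Plateau minimizers are smooth and two-sided, but for small $\varepsilon$ every minimizer of $\psi(\varepsilon)$ is collapsed.*

*(ii) All Plateau minimizers are smooth and connected, but $\psi(\varepsilon)<\psi_{\rm cl}(\varepsilon)$ for small $\varepsilon$.*

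The proof of Theorem A uses no regularity theory for films. Instead, we show directly that a small-volume film of nearly optimal energy either is a layer or has more energy than a layer of the same volume. Standard facts on sets of finite perimeter are taken from [AFP, Ma].

## 2. Compactness

We begin with a counting inequality. Let $(K,E)$ be a film and let $O\subset\Omega$ be open. Let $U_k$ be disjoint sets, each a union of components of $O\setminus(K\cup E)$. Then
$$\sum_kP(U_k;\cdot)\le\mu_{K,E}\quad\text{in }O. \tag{1}$$
Indeed, $O\cap\partial U_k\subset K$, so $U_k$ has finite perimeter in $O$ by Federer's criterion. A set has density $1/2$ on its reduced boundary. Hence a point lies in at most two of the sets $\partial^*U_k$, and in at most one if it lies in $\partial^*E$. This argument does not use the spanning condition.

The next lemma is essentially known [DGM, KMS1, MNR1]. We need it for almost minimizing films, so we include a proof. The use of covering spaces goes back to Brakke [Br]; see also [Ti].

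**Lemma 1.** *Let $W$ be any compact set with connected complement. Plateau minimizers exist. Each one is rectifiable, stationary in $\Omega$, contained in $\operatorname{conv}W$, and satisfies*
$$\mathcal H^n(S\cap B_r(x))\ge c_nr^n\qquad\text{if }x\in S,\ B_r(x)\subset\Omega. \tag{2}$$
*If $(K_j,E_j)$ are films with $|E_j|\to0$ and $\limsup\mathcal F(K_j,E_j)\le2\ell$, then a subsequence of $\mu_j=\mu_{K_j,E_j}$ converges weakly-star in $\Omega$ to $2\mathcal H^n\llcorner S$, for some Plateau minimizer $S$.*

*Proof.* Let $p:\widetilde\Omega\to\Omega$ be the universal cover, with the lifted metric and deck group $G$. Call $g\in G$ *forbidden* if its conjugacy class is represented by a loop of $\mathcal C$. A relatively closed set $Z$ spans if and only if no forbidden element preserves a component of $p^{-1}(\Omega\setminus Z)$.

By a *spanning partition* we mean a countable partition $\{U_k\}$ of $\widetilde\Omega$, modulo null sets, with the following properties:

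- the pieces have positive measure, and $\sum_kP(U_k;\cdot)$ is locally finite;
- $G$ permutes the pieces;
- no forbidden element fixes a piece.

Its *interface* is $I=p(\bigcup_k\partial^*U_k)$. By [AFP, Theorem 4.17], $\sum_kP(U_k;\cdot)$ is the lift of $2\mathcal H^n\llcorner I$.

*Step 1: limits.* Pass to a subsequence with $\mu_j\rightharpoonup\mu$. Fix a probability measure on $\widetilde\Omega$ with positive continuous density. List the components $U^j_k$ of $p^{-1}(\Omega\setminus(K_j\cup E_j))$ in order of decreasing measure, adding empty sets if necessary. As in (1), the sum of their perimeter measures is at most the lift of $\mu_j$. Along a further subsequence, $U^j_k\to U_k$ in $L^1_{\rm loc}$ for every $k$.

In a small ball $B$ we have $|U_k^j\cap B|\le C_B/k$. For large $m$, the relative isoperimetric inequality therefore gives
$$\sum_{k>m}|U_k^j\cap B|\le C_Bm^{-1/(n+1)}\sum_kP(U^j_k;B)\le C_B'm^{-1/(n+1)} .$$
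Since $|E_j|\to0$, the non-null sets $U_k$ partition $\widetilde\Omega$.

If $|gU_k\cap U_l|>0$, then $gU^j_k=U^j_l$ for large $j$. Thus $gU_k=U_l$, and $k\ne l$ if $g$ is forbidden. So the limit is a spanning partition, and $2\mathcal H^n\llcorner I\le\mu$ by lower semicontinuity.

The same argument, applied to a minimizing sequence of spanning partitions, shows that $\mathcal H^n(I)$ attains a minimum $\ell'$.

*Step 2: minimizing partitions.* Take a minimizing partition. Suppose that $B_r(x)\subset\Omega$ and $\mathcal H^n(I\cap B_r(x))\le c_nr^n$. Let $\widetilde B_s$, for $s\le r$, be concentric lifts of $B_s(x)$. If $c_n$ is small, the Poincaré inequality gives a piece $U$ such that $m(s)=|\widetilde B_s\setminus U|$ satisfies $m(r)\le Cc_nr^{n+1}$.

Reassigning $g\widetilde B_s$ to $gU$ for every $g\in G$ gives another spanning partition. Hence $\mathcal H^n(I\cap B_s(x))\le m'(s)$ for almost every $s$. The isoperimetric inequality then yields $m^{n/(n+1)}\le Cm'$. For small $c_n$ this forces $m(r/2)=0$.

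Consequently $\mathcal H^n\llcorner I$ satisfies (2) at every point of $S=\Omega\cap\overline I$, which implies $\mathcal H^n(S\setminus I)=0$. Each component of $p^{-1}(\Omega\setminus S)$ lies in a single piece, so $S$ spans. Thus $\ell'\ge\ell$.

*Step 3: conclusion.* The limit in Step 1 satisfies
$$2\ell\le2\ell'\le2\mathcal H^n(I)\le\mu(\Omega)\le2\ell .$$
It is therefore a minimizing partition, and $\mu=2\mathcal H^n\llcorner S$ with $S$ as in Step 2.

Taking $E_j=\emptyset$ proves existence of Plateau minimizers. Taking constant sequences proves rectifiability and (2) for each of them. By (2) they are bounded. They are stationary because isotopies preserve spanning. Hence they lie in $\operatorname{conv}W$, by the convex hull property [Si, Theorem 19.2]. ∎

## 3. An isoperimetric foliation

In Sections 3 and 4, $S$ is a smooth two-sided Plateau minimizer. Let $\Sigma$ be a component of $\overline S$. The following construction is familiar from rigidity theory; compare [Am].

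**Lemma 2.** *A neighbourhood of $\Sigma$ in $\overline\Omega$ is smoothly foliated by hypersurfaces $\Sigma_t$, with $\Sigma_0=\Sigma$, that meet $\partial W$ orthogonally and have constant mean curvature $h(t)$. The signed volume between $\Sigma_0$ and $\Sigma_t$ is $t$. With $a(t)=\mathcal H^n(\Sigma_t)$, we have*
$$a'=h,\qquad h(0)=0,\qquad h'(0)=1/T(\Sigma),\qquad a(t)\ge a(0).$$

*Proof.* Extend $\nu$ to a vector field tangent to $\partial W$, with flow $\varphi$. For small $u\in C^{2,\alpha}(\Sigma)$, consider the hypersurface $\{\varphi_{u(x)}(x):x\in\Sigma\}$. Let $\nu_u$ be its normal, $H(u)$ its mean curvature, and $V(u)$ the signed volume between it and $\Sigma$. The map
$$(u,h)\mapsto\big(H(u)-h,\ \nu_u\cdot\nu_W,\ V(u)\big)\in C^{\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)\times\mathbb R$$
is smooth. Its derivative at the origin is
$$(v,k)\mapsto\Big(Jv-k,\ \partial_\eta v+bv,\ \int_\Sigma v\Big),$$
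which is Fredholm of index zero.

An element of the kernel satisfies $Q(v)=k\int v=0$. Since $Q\ge0$, a nonzero such $v$ would be a first eigenfunction. It would then have a sign, contradicting $\int v=0$. So the derivative is invertible. The inverse function theorem gives a preimage $(u_t,h(t))$ of $(0,0,t)$, and $u_t(x)$ is smooth by elliptic regularity.

Put $v=\partial_tu_t|_{t=0}$ and $k=h'(0)$. Then $\int v=1$, and $Q(v,w)=k\int w$ for all $w$. In particular $k=Q(v)\ge0$. If $k=0$, then $v$ is a first eigenfunction, so $v\ge0$. If $k>0$, then $-Q(v^-)=k\int v^-$, so again $v\ge0$. The strong maximum principle and Hopf's lemma give $v>0$ up to the boundary. Hence the hypersurfaces foliate.

If $\int w=0$, then $Q(sv+w)=ks^2+Q(w)$. It follows that $T(\Sigma)=1/k$, and that $k>0$ exactly when $\Sigma$ is strictly stable. The first variation formula gives $a'=h$. Finally, $\Sigma$ can be moved to $\Sigma_t$ by an isotopy of $\Omega$ fixing the rest of $S$. This preserves spanning, so $a(t)\ge a(0)$. ∎

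Regard $t$ as a function near $\Sigma$. The unit field $X=\nabla t/|\nabla t|$ is tangent to $\partial W$ and satisfies $\operatorname{div}X=h(t)$. Write
$$N=\Omega\cap\{|t|<\tau\},\qquad L_s=N\cap\{t<s\},\qquad v(U)=|U|-|L_0| .$$

The next lemma is in the spirit of [MR]. Since $h$ need not be monotone, calibration by $X$ does not suffice. We combine it with a Poincaré inequality for sets.

**Lemma 3.** *For every small $\tau$ there is $\kappa>0$ with the following property. If $U\subset N$ has finite perimeter and $|U\Delta L_0|<\kappa$, then*
$$P(U;N)\ge a(v(U)),$$
*with equality only if $U=L_{v(U)}$ almost everywhere.*

*Proof.* Put $a_0=a(0)$. We first work in a fixed collar of half-width $\tau_0$, chosen so that $2\tau_0\max_{|s|\le\tau_0}|h(s)|\le a_0/8$. In Steps 1 and 2 we assume
$$L_{-r}\subset U\subset L_r\quad\text{for some }r<\tau_0 .$$
Constants in these two steps do not depend on $r$, and reduced boundaries are taken inside the collar. Put $v=v(U)$ and
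$$e=\int_{\partial^*U}(1-X\cdot\nu_U),\qquad \mathcal D(m)=\int_{U\Delta L_m}|t-m|=\int(1_U-1_{L_m})(t-m).$$
For smooth $f$ and $|m|\le r$, the divergence theorem gives
$$\int_{\partial^*U}f(t)\,X\cdot\nu_U=f(m)a(m)+\int(1_U-1_{L_m})\big(f'(t)|\nabla t|+f(t)h(t)\big). \tag{3}$$

*Step 1: $\mathcal D(v)\le C_0e$.* We have $\mathcal D'(m)=m-v$, so $\mathcal D$ is least at $v$. It therefore suffices to bound $\mathcal D(m)$ for one value of $m$. Since $\mathcal D$ is bounded, we may assume $e\le a_0/8$.

Let $g(s)=\mathcal H^n(U\cap\Sigma_s)$. Apply the divergence theorem to $X$ on $U\cap\{s<t<s'\}$, and use $-X\cdot\nu_U\le1-X\cdot\nu_U$. Outside a null set of levels, this gives
$$g(s')\le g(s)+e+a_0/8\le g(s)+a_0/4\qquad(s<s').$$
Let $m\in[-r,r]$ be the essential infimum of $\{s:g(s)<a_0/4\}$. Then $g\ge a_0/4$ almost everywhere below $m$, and $g\le a_0/2$ almost everywhere above $m$.

So, in almost every leaf, the complement of $U\Delta L_m$ has area at least $a_0/4$. The leaves are connected and uniformly bi-Lipschitz to $\Sigma$. Slicing and the Poincaré inequality on the leaves give
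$$\mathcal H^n\big((U\Delta L_m)\cap\Sigma_s\big)\le C\,\mathcal H^{n-1}(\partial^*U\cap\Sigma_s)\quad\text{for a.e. }s.$$

Multiply by $|s-m|$, integrate in $s$, and use the coarea formula on both sides. The tangential gradient of $t$ along $\partial^*U$ has length at most $C(1-X\cdot\nu_U)^{1/2}$. Hence
$$\mathcal D(m)\le C\int_{\partial^*U}|t-m|\,(1-X\cdot\nu_U)^{1/2}\le Ce^{1/2}\Big(\int_{\partial^*U}(t-m)^2\Big)^{1/2}.$$
By (3) with $f(t)=(t-m)^2$, the last integral is at most $C(e+\mathcal D(m))$. Thus $\mathcal D(m)\le C_0e$.

*Step 2: confined sets.* Let $\beta(\tau)=\max_{|s|\le\tau}(h'(s))^-$. Since $h'(0)\ge0$, we have $C_0\beta(\tau)\le1/2$ for all small $\tau$. Fix such a $\tau$, and suppose $r<\tau$. Use (3) with $f=1$ and $m=v$. Since $|U|=|L_v|$, we get
$$P(U;N)-a(v)=e+\int(1_U-1_{L_v})\big(h(t)-h(v)\big)\ge e-\beta(\tau)\mathcal D(v)\ge\frac{\mathcal D(v)}{2C_0}.$$
This proves the lemma, including the equality case, for sets that lie between $L_{-r}$ and $L_r$ with $r<\tau$.

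*Step 3: general sets.* We now work in the collar $N$ of half-width $\tau$ and use Almgren's truncation argument. Suppose that $|U\Delta L_0|<\kappa$ and $P(U;N)\le a(v(U))$. For $r\in[\tau/4,\tau/2]$, put
$$y(r)=|(U\Delta L_0)\cap\{|t|>r\}|,\qquad q(r)=P(U;N\cap\{|t|>r\}),\qquad U_r=(U\cap L_r)\cup L_{-r}.$$
For small $\kappa$, the relative isoperimetric inequality gives $q\ge c\,y^{n/(n+1)}$. Also $|v(U_r)-v(U)|\le y(r)$. By Step 2, for almost every $r$,
$$a(v(U))-Cy(r)\le P(U_r;N)\le P(U;N)-q(r)+C|y'(r)| .$$
Thus $c\,y^{n/(n+1)}\le C(y+|y'|)$.

Since $y<\kappa$, the term $Cy$ can be absorbed. So $(y^{1/(n+1)})'\le-c$ wherever $y>0$. For small $\kappa$ this forces $y(\tau/2)=0$, and then Step 2 applies to $U$ itself. ∎

## 4. Comparison with layers

Let $\Sigma^i$ be the components of $\overline S$, with corresponding $N_i$, $a_i$, $h_i$ and $T_i=T(\Sigma^i)$. Fix $\tau$ so small that the collars have disjoint closures, Lemma 3 holds in each, and $h_i'>0$ on $[-\tau,\tau]$ whenever $T_i<\infty$.

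A layer is now specified by $\mathbf t=(t_i^-,t_i^+)_i$ with $-\tau/2\le t_i^-\le t_i^+\le\tau/2$:
$$E_{\mathbf t}=\bigcup_iN_i\cap\{t_i^-<t<t_i^+\},\qquad K_{\mathbf t}=\Omega\cap\bigcup_i\big(\Sigma^i_{t_i^-}\cup\Sigma^i_{t_i^+}\big).$$
The set $K_{\mathbf t}$ spans, because it contains the image of $S$ under an isotopy. The volume and energy are
$$|E_{\mathbf t}|=\sum_i(t_i^+-t_i^-),\qquad \mathcal A(\mathbf t)=\sum_i\big(a_i(t_i^-)+a_i(t_i^+)\big)\ge2\ell .$$
The layer is classical if $t_i^-<t_i^+$ for all $i$, and collapsed otherwise.

Throughout this section, $(K_j,E_j)$ are films such that
$$0<|E_j|\to0,\qquad\mathcal F(K_j,E_j)\to2\ell,\qquad\mu_{K_j,E_j}\rightharpoonup2\mathcal H^n\llcorner S. \tag{4}$$
No mass is lost in this limit. Hence
$$\mathcal H^n(K_j\setminus O)\to0\quad\text{for every open }O\text{ with }S\subset O\subset\Omega. \tag{5}$$

The films need not lie in the collars. Nevertheless, they separate each collar.

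**Lemma 4.** *Let $N$ be the collar of a component $\Sigma$, and let $N^\pm=N\cap\{\pm t>0\}$. For large $j$ there are distinct components $V_j^\pm$ of $N\setminus(K_j\cup E_j)$ with $|V_j^\pm\Delta N^\pm|\to0$.*

*Proof.* Fix a small $\sigma>0$ and let $O=N\cap\{t>\sigma\}$. Let $O_k$ be the components of $O\setminus K_j$. By the Poincaré inequality, (1) with $E=\emptyset$, and (5),
$$\sum_k\min\{|O_k|,|O\setminus O_k|\}\le C\,\mathcal H^n(K_j\cap O)\to0 .$$
So one component fills $O$ up to vanishing volume. As $\sigma$ is arbitrary, there are components $V_j^+$ of $N\setminus K_j$ with $|N^+\setminus V_j^+|\to0$. Define $V_j^-$ in the same way.

A connected set missing $K_j$ is either contained in $E_j$ or disjoint from it. Since $|E_j|\to0$, both $V_j^\pm$ are disjoint from $E_j$ for large $j$. It remains to show that $V_j^+\ne V_j^-$.

The set $S\setminus\Sigma$ has area less than $\ell$, so some $\gamma\in\mathcal C$ misses it. We may take $\gamma$ transverse to $\Sigma$. Fix points $p^\pm\in N^\pm$, and insert detours to these points just before and after each crossing of $\Sigma$. Then $\gamma$ is homotopic to a finite concatenation of piecewise smooth paths with endpoints in $\{p^+,p^-\}$, of two types:

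- *outer paths*, contained in $\Omega\setminus S$;
- *crossings*, contained in $N$ and joining the two points.

Choose finitely many piecewise smooth loops in $N^+$ that generate $\pi_1(N,p^+)$. Let $Z$ be the union of these loops and the outer paths. It is a compact subset of $\Omega\setminus S$. Take $r>0$ so small that $I_r(Z)\subset\Omega\setminus S$, that $B_r(p^\pm)\subset N^\pm$, and that translations by less than $r$ keep the generators and crossings in $N$.

Since $Z$ is a finite union of curves, $|I_\rho(Z)|\le C\rho^n$ for small $\rho$. Covering $K_j\cap I_r(Z)$ by sets of small diameter, we obtain
$$\big|\{y\in B_r:(Z+y)\cap K_j\neq\emptyset\}\big|\le C\,\mathcal H^n(K_j\cap I_r(Z))\to0 .$$
For large $j$ we can therefore choose $y\in B_r$ such that $Z+y$ misses $K_j$ and $p^\pm+y\in V_j^\pm$. Every component of $Z$ contains $p^+$ or $p^-$, so $Z+y$ also misses $E_j$.

Suppose that $V_j^+=V_j^-$, and join $p^-+y$ to $p^++y$ by a path $\alpha$ in this set. Up to reversal, each translated crossing is homotopic in $N$, with fixed endpoints, to $\alpha$ followed by a word in the translated generators. Make these replacements. The result is a loop homotopic to $\gamma$ that misses $K_j\cup E_j$, which contradicts spanning. ∎

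**Proposition 5.** *Assume (4). For large $j$ there are layers $\mathbf t_j\to0$ around $S$, of volume $|E_j|$, such that*
$$\mathcal A(\mathbf t_j)\le\mathcal F(K_j,E_j).$$
*Equality holds only if $(K_j,E_j)$ is this layer.*

*Proof.* We drop the index $j$. Let $V_i^\pm\subset N_i$ be given by Lemma 4, and let $R_i$ be the union of the other components of $N_i\setminus(K\cup E)$. Put
$$O=\Omega\setminus\bigcup_i\overline{N_i},\qquad \rho=|E\cap O|+\sum_i|R_i|,\qquad s_i^-=v(V_i^-),\qquad s_i^+=v(N_i\setminus V_i^+).$$
The numbers $\rho$ and $s_i^\pm$ tend to zero. Moreover
$$s_i^+-s_i^-=|E\cap N_i|+|R_i|\ge0 .$$
So $\mathbf s=(s_i^\pm)$ is a layer whose volume differs from $|E|$ by at most $\rho$.

By (1),
$$\mathcal F(K,E)\ge\sum_i\big[P(V_i^-;N_i)+P(V_i^+;N_i)+P(R_i;N_i)\big]+P(E;O).$$
Apply Lemma 3 to $V_i^-$ and to $N_i\setminus V_i^+$. The sets $N_i$ and $O$ have compact Lipschitz boundaries, so the relative isoperimetric inequality for small volumes applies to $R_i$ and to $E\cap O$. This gives
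$$\mathcal F(K,E)\ge\mathcal A(\mathbf s)+c\,\rho^{n/(n+1)} .$$

Change the numbers $s_i^+$ by a total of at most $\rho$, keeping them at least $s_i^-$, to get a layer $\mathbf t$ of volume $|E|$. Then
$$\mathcal F(K,E)\ge\mathcal A(\mathbf t)+c\,\rho^{n/(n+1)}-C\rho\ \ge\ \mathcal A(\mathbf t).$$

Equality forces $\rho=0$, $\mathbf t=\mathbf s$, and equality in every use of Lemma 3. In that case $E=E_{\mathbf t}$ almost everywhere and $K\supset K_{\mathbf t}$. Hence $\mathcal F(K,E)=\mathcal A(\mathbf t)+2\mathcal H^n(K\setminus K_{\mathbf t})$, and the last term vanishes. ∎

## 5. Proof of Theorem A

**(a)** Layers show that $\limsup_{\varepsilon\to0}\psi(\varepsilon)\le2\ell$. Fix a metric for weak-star convergence of measures on $\Omega$ of mass at most $2\ell+1$.

Proposition 5 and an argument by contradiction give, for each Plateau minimizer $S$, a number $\kappa_S\in(0,1)$ with the following property. Suppose that a film satisfies
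$$0<|E|<\kappa_S,\qquad\mathcal F(K,E)<2\ell+\kappa_S,\qquad\operatorname{dist}(\mu_{K,E},2\mathcal H^n\llcorner S)<\kappa_S .$$
Then it either is a layer around $S$, or has strictly more energy than such a layer of the same volume.

By Lemma 1, the measures $2\mathcal H^n\llcorner S$ form a compact set. Finitely many of the open balls of radius $\kappa_S$ cover it, say those associated with $S_1,\dots,S_m$. By Lemma 1 again, these balls contain the measure of every film whose volume is small enough and whose energy exceeds $2\ell$ by little enough.

For small $\varepsilon$, therefore, $\psi(\varepsilon)$ is the infimum of the energy over layers of volume $\varepsilon$ around $S_1,\dots,S_m$. The parameter sets are compact, so this infimum is attained. Every minimizing film is such a layer. Classical layers are dense among layers of a given positive volume, so $\psi=\psi_{\rm cl}$.

**(b)** By Lemma 2,
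$$a_i(t)=a_i(0)+\frac{t^2}{2T_i}+O(|t|^3).$$
Let $S$ be any Plateau minimizer. If $T(S)<\infty$, take $t_i^\pm=\pm\varepsilon T_i/(2T(S))$. Otherwise take $t_i^\pm=\pm\varepsilon/2$ on one component with $T_i=\infty$, and zero on the others. In both cases $\mathcal A=2\ell+\varepsilon^2/(4T(S))+O(\varepsilon^3)$. Hence
$$\limsup_{\varepsilon\to0}\frac{\psi(\varepsilon)-2\ell}{\varepsilon^2}\le\frac1{4T_*}. \tag{6}$$

Now take minimizers with volumes $\varepsilon_j\to0$. By Lemma 1 and Proposition 5, a subsequence consists of layers $\mathbf t_j\to0$ around a single $S$. Their leaves converge smoothly to $\overline S$. If $T(S)<\infty$, the Cauchy–Schwarz inequality gives
$$\psi(\varepsilon_j)-2\ell\ge(1-o(1))\sum_i\frac{(t^+_{i,j}-t^-_{i,j})^2}{4T_i}\ge(1-o(1))\frac{\varepsilon_j^2}{4T(S)}.$$
If $T(S)=\infty$, the resulting bound still holds, since $\mathcal A\ge2\ell$. Comparison with (6) gives $T(S)=T_*$ and the expansion.

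**(c)** Suppose first that $S$ is connected. A layer around $S$ has $t^+-t^-=\varepsilon>0$, so it is classical. Along the subsequence in (b), we may shift both parameters by the same small amount. Minimality gives $h(t^+)=-h(t^-)=:\lambda$. This is the mean curvature of both leaves with respect to the outer normal of $E$. Moreover
$$2\lambda=h(t^+)-h(t^-)=\big(1/T(S)+o(1)\big)\varepsilon .$$

Suppose next that $S$ is strictly stable. Then every $a_i$ is strictly convex. For small $\lambda>0$, the function $\mathcal A(\mathbf t)-\lambda|E_{\mathbf t}|$ has the unique minimizer
$$t_i^\pm=h_i^{-1}(\pm\lambda). \tag{7}$$
So (7) is the unique layer of least energy around $S$ with volume
$$\varepsilon(\lambda)=\sum_i\big(h_i^{-1}(\lambda)-h_i^{-1}(-\lambda)\big)=2T(S)\lambda+O(\lambda^3). \tag{8}$$
The function (8) is smooth, odd and invertible near $0$. The layer (7) is classical, and its mean curvature is $\lambda$.

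In both cases $T(S)=T_*$ by (b). Since the sequence of minimizers was arbitrary, (c) follows.

**(d)** Only one limit $S$ is possible in (b), and it is strictly stable. So for all small $\varepsilon$, every minimizer is the layer (7) around $S$. The functions $\pm t_i^\pm$ vanish at $\varepsilon=0$ and have positive derivative in $\varepsilon$. This gives the monotonicity and the foliation. Finally, $a_i'=h_i$ gives $\psi'=\lambda_\varepsilon$, and inverting (8) gives the expansion of $\lambda_\varepsilon$. ∎

## 6. Proof of Theorem B

Write $W_\delta=I_\delta(\Gamma)$ and $\Omega_\delta=\mathbb R^{n+1}\setminus W_\delta$. We first construct a minimal hypersurface $M_\delta$ orthogonal to $\partial W_\delta$. We then prove that it is the only Plateau minimizer, using an area-decreasing retraction in the manner of Lawlor [La]. All constants are independent of $\delta$.

### Step 1. Construction of $M_\delta$

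In this step $\nu,\eta,J$ refer to $M$. Fix a large integer $k$, and write $\|\cdot\|_k$ for the norm of $H^k(\Gamma)$. Let $\mathcal E:H^{k+1}(\Gamma)\to H^{k+3/2}(M)$ be a bounded extension operator.

The Dirichlet problem for $J$ is invertible. So, for small $\zeta\in H^{k+1}(\Gamma;\mathbb R^{n+1})$, the implicit function theorem gives a minimal embedding of $M$ of the form
$$F_\zeta=\mathrm{id}+\mathcal E\zeta+w_\zeta\nu,\qquad w_\zeta|_\Gamma=0,\qquad F_0=\mathrm{id},$$
depending smoothly on $\zeta$. Its unit normal along the boundary, $\mathbf n(\zeta)\in H^k(\Gamma;\mathbb R^{n+1})$, also depends smoothly on $\zeta$.

For a function $\xi$ on $\Gamma$, let $v$ solve $Jv=0$ with $v|_\Gamma=\xi$. Then $D\mathbf n(0)[\xi\nu]=-\nabla v$, so
$$-\eta\cdot D\mathbf n(0)[\xi\nu]=\partial_\eta v=:\Lambda\xi .$$
The Dirichlet-to-Neumann operator $\Lambda$ is self-adjoint, bounded below, and elliptic of order one. Thus $\|\xi\|_j$ is equivalent to $\|(\Lambda+c)^j\xi\|_{L^2}$ for a fixed large $c$. Expanding in eigenfunctions gives, for small $\delta$,
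$$\|\xi\|_*:=\|\xi\|_k+\delta\|\xi\|_{k+1}\le C\|(1+\delta\Lambda)\xi\|_k, \tag{9}$$
and shows that $1+\delta\Lambda:H^{k+1}\to H^k$ is invertible. The usual Sobolev product estimate gives $\|fg\|_*\le C\|f\|_*\|g\|_*$.

For $\theta\in H^{k+1}(\Gamma)$, put
$$\omega=-\cos\theta\,\eta+\sin\theta\,\nu,\qquad\omega'=\sin\theta\,\eta+\cos\theta\,\nu .$$
The boundary of $F_{\delta\omega}(M)$ lies on $\partial W_\delta$, whose outer normal there is $\omega$. Orthogonality is therefore the equation
$$\mathcal G(\theta):=\omega\cdot\mathbf n(\delta\omega)=0 .$$

For $\|\theta\|_*\le1$, the product estimate and the power series of sine and cosine give
$$\|\omega+\eta\|_*+\|\omega'-\nu\|_*\le C\|\theta\|_* .$$
Consequently
$$\|\delta\omega\|_{k+1}\le C(\delta+\|\theta\|_*),\qquad\|\delta\xi(\omega'-\nu)\|_{k+1}\le C\|\theta\|_*\|\xi\|_* .$$
We have $D\mathcal G(\theta)\xi=\xi\,\omega'\cdot\mathbf n(\delta\omega)+\omega\cdot D\mathbf n(\delta\omega)[\delta\xi\omega']$. For small $\delta$ and $\|\theta\|_*$, it follows that
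$$\|\mathcal G(0)\|_k\le C\delta,\qquad\|D\mathcal G(\theta)\xi-(1+\delta\Lambda)\xi\|_k\le C(\delta+\|\theta\|_*)\|\xi\|_* .$$

By (9), the map $\theta\mapsto\theta-(1+\delta\Lambda)^{-1}\mathcal G(\theta)$ is a contraction of the ball $\{\|\theta\|_*\le C_1\delta\}$, provided that $C_1$ is large and $\delta$ is small. Its fixed point gives a minimal hypersurface $M_\delta=F_{\delta\omega}(M)$ orthogonal to $\partial W_\delta$, with inner conormal $\omega$. It is smooth by elliptic regularity. Since $\|\delta\omega\|_{k+1}\le C\delta$ and $k$ is large, $F_{\delta\omega}\to\mathrm{id}$ in $C^4$.

### Step 2. A retraction onto $M_\delta$

Solve $J\phi=1$ on $M$ with $\phi=1$ on $\Gamma$. Strict stability and the maximum principle give $\phi\ge1$. Transfer $\phi$ to $M_\delta$ by $F_{\delta\omega}$. From now on, geometric quantities refer to $M_\delta$. For small $\delta$ we have $J\phi\ge1/2$.

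Put $Y=-\nabla\log\phi$ and
$$\Phi_\delta(x,t)=x+t\nu(x)+\tfrac12t^2Y(x),\qquad x\in M_\delta,\quad|t|\le\tau .$$
For a small $\tau$ independent of $\delta$, this map is an embedding. Because $M_\delta$ is minimal,
$$\frac{\det D\Phi_\delta}{|\partial_t\Phi_\delta|}=1+\frac{t^2}2\big(\operatorname{div}Y-|A|^2-|Y|^2\big)+O(|t|^3)=1+\frac{t^2}2\,\frac{J\phi}\phi+O(|t|^3).$$
The reciprocal of this quantity is the $n$-dimensional Jacobian of the retraction $\Phi_\delta(x,t)\mapsto x$. After decreasing $\tau$, this Jacobian is at most $1-ct^2$.

We claim that the fibres over interior points of $M_\delta$ lie in $\Omega_\delta$. Let $q=\frac12\operatorname{dist}(\cdot,\Gamma)^2$. On $\Gamma$, its gradient vanishes and its Hessian is the projection onto the normal plane. Let $x(s)$ be a unit-speed geodesic of $M_\delta$ leaving the boundary orthogonally, and put $f(s,t)=q(\Phi_\delta(x(s),t))$. Then
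$$f(0,0)=\delta^2/2,\qquad\nabla f(0,0)=(\delta,0),\qquad D^2f=\mathrm{Id}+O(\delta+s+|t|).$$
So $f$ is convex on $[0,s_0]\times[-\tau,\tau]$ for small fixed $s_0$ and $\tau$. There $f\ge\delta^2/2+\delta s$. The points of $M_\delta$ outside this boundary collar stay a fixed distance from $\Gamma$. Decreasing $\tau$ once more proves the claim.

On $\partial M_\delta$ we have $b=D^2q(\nu,\nu)/\delta\ge1/(2\delta)$. Strict stability of $M_\delta$ for small $\delta$ now follows from the identity
$$Q(u)=\int_{M_\delta}\Big(\phi^2|\nabla(u/\phi)|^2+\frac{J\phi}\phi u^2\Big)+\int_{\partial M_\delta}\Big(b+\frac{\partial_\eta\phi}\phi\Big)u^2 .$$

### Step 3. The interior of $M_\delta$ spans

Use geodesic collar coordinates $(p,s)$ on $M$, with $p\in\Gamma$. Let $\rho_\delta$ be the time-$\delta$ flow of a fixed vector field on $M$ that equals $\partial_s$ near $\Gamma$. Define $F:M\to\mathbb R^{n+1}$ by
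$$F(p,s)=p+s\,\omega(p)\quad(0\le s\le\delta),\qquad F=F_{\delta\omega}\circ\rho_\delta^{-1}\quad\text{on }\rho_\delta(M).$$
The two definitions agree at $s=\delta$. The map $F-\mathrm{id}$ vanishes on $\Gamma$ and has Lipschitz constant $O(\delta)$.

Extend $F-\mathrm{id}$ to a map $g$ on $\mathbb R^{n+1}$ with Lipschitz constant less than one. Then $\mathrm{id}+sg$, for $0\le s\le1$, is an isotopy of homeomorphisms fixing $\Gamma$. Hence $F(M)$ meets every loop of $\mathcal C$. Since $F(M)\cap\Omega_\delta=\operatorname{int}M_\delta$, this set spans in $\Omega_\delta$.

### Step 4. Uniqueness

Let $S_\delta$ be any Plateau minimizer for $W_\delta$. The set
$$S_\delta\cup\partial W_\delta\cup\big((M\cap W_\delta)\setminus\Gamma\big)$$
spans for $(\Gamma,\mathcal C)$, and its area is at most $\mathcal H^n(M)+C\delta$. Apply Lemma 1 with $W=\Gamma$. The area measures of these sets converge to that of $M$. By (2), $S_\delta$ eventually misses any given compact subset of $\mathbb R^{n+1}\setminus M$.

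The open set $\mathbb R^{n+1}\setminus M$ is connected, since the two sides of $M$ are joined around $\Gamma$. Choose a compact path-connected subset $Z$ of it that contains $\Phi_\delta(M_\delta\times\{\pm\tau\})$ for all small $\delta$. For small $\delta$, this set misses $S_\delta\cup M_\delta\cup W_\delta$.

Close the fibre over an interior point of $M_\delta$ by a path in $Z$. The resulting loop lies in $\Omega_\delta$ and crosses $M_\delta$ exactly once, transversally. It has linking number $\pm1$ with $\partial M_\delta$, and hence with $\Gamma$. So $S_\delta$ meets every such fibre. The area formula for the retraction gives
$$\mathcal H^n(M_\delta)\le\int_{S_\delta\cap\operatorname{im}\Phi_\delta}(1-ct^2)\,d\mathcal H^n\le\mathcal H^n(S_\delta)\le\mathcal H^n(M_\delta),$$
where the last inequality is Step 3. Equality holds throughout, so $S_\delta=\operatorname{int}M_\delta$. ∎

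## 7. Proof of Corollary C

**(i)** In the planar case, let $M$ be the closed planar domain bounded by $\Gamma$. In the other case, let $D$ be the convex domain, and let $M$ be the graph of the solution $u\in C^\infty(\overline D)$ of the minimal surface equation with the given boundary values [JS]. In both cases a component of the unit normal is a Jacobi field that is positive up to the boundary. So $M$ is strictly stable for Dirichlet conditions.

A vertical shear maps $M$ onto a planar domain whose complement in its hyperplane is connected. By van Kampen's theorem, $\mathbb R^{n+1}\setminus M$ is simply connected. Hence $M$ meets every non-contractible loop in $\mathbb R^{n+1}\setminus\Gamma$.

Let $S$ be a Plateau minimizer for $\Gamma$. By Lemma 1 it lies in $\operatorname{conv}\Gamma$. In the planar case, $S$ meets every vertical line through $\operatorname{int}M$, since such a line can be closed far away to a loop linking $\Gamma$. Thus $S=\operatorname{int}M$.

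In the graphical case, $\operatorname{conv}\Gamma$ meets $\partial D\times\mathbb R$ only in $\Gamma$. The parts of $D\times\mathbb R$ above and below $\operatorname{conv}\Gamma$ lie in different components of $(D\times\mathbb R)\setminus S$, since otherwise a linking loop would miss $S$. The lower component $U$ has the same boundary trace as the subgraph of $u$.

Let $X$ be the upward unit normal to the vertical translates of $M$. It is divergence free, so
$$\mathcal H^n(S)\ge P(U;D\times\mathbb R)\ge\int_{\partial^*U\cap(D\times\mathbb R)}X\cdot\nu_U=\mathcal H^n(M).$$
Equality forces $\nu_U=X$ almost everywhere. Then $1_U$ is a function of $x_{n+1}-u(x')$. The trace identifies $U$ with the subgraph, so $S=\operatorname{int}M$.

Theorem B now applies in both cases. The inclusion $\Omega_\delta\subset\mathbb R^{n+1}\setminus\Gamma$ is a homotopy equivalence, so the induced spanning class is the stated one.

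For (ii) we use the standard description of the mod 2 Plateau problem on a double cover [Br]. We also use the following regularity theorem [Gr]. In ambient dimension at most seven, a set that locally minimizes relative perimeter in a smooth domain has an interface that is smooth up to the boundary of the domain and meets that boundary orthogonally.

**Lemma 6.** *Let $n\le6$, and let $W$ be a thin tube around a smooth closed connected oriented $(n-1)$-manifold $\Gamma$. Let $\mathcal C_{\rm odd}$ be the class of loops with odd linking number with $\Gamma$. Then every Plateau minimizer for $\mathcal C_{\rm odd}$ is smooth and connected.*

*Proof.* Let $\widehat\Omega\to\Omega$ be the double cover defined by linking number mod 2, with involution $\iota$. A relatively closed set spans exactly when the cover is trivial over its complement. Call $V\subset\widehat\Omega$ *odd* if $\iota V$ is its complement up to a null set. For a Plateau minimizer $S$, a sheet $U$ over $\Omega\setminus S$ is odd and satisfies $P(U;\widehat\Omega)\le2\ell$.

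By the direct method, there is an odd set of least perimeter. It minimizes relative perimeter in small balls, because a local change can be accompanied by the opposite change on the other sheet. Its interface is therefore smooth and projects onto a spanning set. So the least perimeter is at least $2\ell$.

Thus $U$ is itself minimizing, and $S$ is the projection of its interface. Since $S$ is bounded, it is smooth in our sense.

The mod 2 intersection classes of the components of $S$ add up to the nonzero element of $H^1(\Omega;\mathbb Z_2)\cong\mathbb Z_2$. One component therefore has nonzero class and spans by itself. By minimality it is all of $S$. ∎

**(ii)** Let $\Gamma\subset\partial B$, where $B$ is the convex body. Let $S$ be a Plateau minimizer for $\mathcal C_{\rm odd}$. The body $B'=I_\delta(B)$ is strictly convex and contains $W$. Therefore
$$S\subset\operatorname{conv}W\setminus W\subset\operatorname{int}B' .$$
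Inside $W$, the manifold $\Gamma$ is homotopic to $\{p+\delta\nu_B(p):p\in\Gamma\}\subset\partial B'$. Hence every loop in $\Omega\cap\operatorname{int}B'$ has linking number zero with $\Gamma$. The double cover is trivial over this open set, so $S$ is there the interface of a smooth set. In particular $S$ is two-sided.

Integer intersection with $S$ is now a homomorphism $H_1(\Omega)\cong\mathbb Z\to\mathbb Z$. It is odd on a generator, hence injective.

Moreover $\pi_1(\Omega)\cong\mathbb Z$. Indeed, $\mathbb R^{n+1}\setminus\Gamma$ consists of the simply connected inside and outside of $B$, glued along the two components of $\partial B\setminus\Gamma$. So $S$ meets every non-contractible loop.

It follows that $\mathcal C$ and $\mathcal C_{\rm odd}$ have the same value of $\ell$ and the same Plateau minimizers. These are smooth, connected and two-sided, so Theorem A(a)–(c) applies. ∎

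## 8. Proof of Proposition D

**(i)** Let $W_1$ be a round solid torus with vertical axis and inner equator of radius one. Let $W_2$ be obtained by rotating a smooth convex planar body about another vertical axis. Choose this body so that its points nearest to the axis form a nondegenerate vertical segment at distance one. Place the two axes far apart. Put $W=W_1\cup W_2$, and let $\mathcal C$ consist of the loops with nonzero linking number with at least one of the tori.

Let $D_1$ be the equatorial unit disc in the hole of $W_1$. Let $D_2^z$ be the horizontal unit discs spanning the cylindrical part of $\partial W_2$. Each set $D_1\cup D_2^z$ spans. Conversely, a Plateau minimizer $S$ meets every vertical line through either hole. Hence $\ell=2\pi$, the set $S$ lies over the two closed holes, and its tangent planes are horizontal almost everywhere.

Stationarity gives $\int_S\partial_1f=\int_S\partial_2f=0$ for all $f\in C_c^\infty(\Omega)$. So $S$ is a union of components of horizontal sections of $\Omega$. The Plateau minimizers are therefore exactly the sets $D_1\cup D_2^z$. They are smooth and two-sided.

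Doubling $D_1$ and filling a short cylinder between two discs $D_2^z$ gives a film of energy $2\ell$. By Theorem A(a), $\psi(\varepsilon)=2\ell$ for small $\varepsilon$, and every minimizer is a layer with $a_1(t_1^\pm)=a_1(0)$. On $D_1$ we have $A=0$ and $b>0$, so $a_1$ is strictly convex. Thus $t_1^\pm=0$, and every minimizer is collapsed along $D_1$.

**(ii)** For small $\sigma>0$, let $\Gamma$ be the boundary of the Möbius band
$$\big\{\big((1+r\cos u)\cos2u,\ (1+r\cos u)\sin2u,\ r\sin u\big):|r|\le\sigma,\ u\in\mathbb R\big\}.$$
Take $W=I_\delta(\Gamma)$ with $\delta\ll\sigma$, and take $\mathcal C=\mathcal C_{\rm odd}$. By Lemma 6, all Plateau minimizers are smooth and connected. The band spans, so $\ell\le C\sigma$. Adding a distant ball to a doubled Plateau minimizer gives
$$\psi(\varepsilon)\le C\sigma+C\varepsilon^{2/3}.$$
It suffices to show that $\psi_{\rm cl}(\varepsilon)\ge c_0$ for an absolute constant $c_0>0$.

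Consider the circles of radius $r\in(1/4,1/2)$ centred on the core circle of the band and lying in its normal planes. Each has linking number $\pm2$ with $\Gamma$. They are the fibres of a fixed Lipschitz map onto an annulus. So a set that meets all of them has area at least some absolute $c_0>0$.

Suppose that a classical film has $\mathcal H^2(K)<c_0$. Each component of $K$ is two-sided and closed in $\Omega$, so it defines an intersection homomorphism $H_1(\Omega)\cong\mathbb Z\to\mathbb Z$. Since $K$ misses one of the circles, this homomorphism vanishes on $2$. It is therefore zero.

Choose an odd loop transverse to $K$ with the fewest crossings. It crosses some component of $K$, and hence crosses that component twice with opposite signs. Cut the loop at these two points, and join them by a path in the component. Close each of the two arcs using this path, pushed off to the appropriate side.

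We obtain two loops whose linking numbers add up to an odd number, and each has fewer crossings than the original. One of them is odd, which is a contradiction. ∎
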